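\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,tikz}

\newcommand{\PNP}{\ensuremath{\mathsf{P}=\mathsf{NP}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\MAXC}{\ensuremath{\mathsf{MAXCONNECTIVITY}}\xspace}
\newcommand{\MINC}{\ensuremath{\mathsf{MINCONNECTIVITY}}\xspace}
\newcommand{\SAT}{\ensuremath{\mathsf{3SAT}}\xspace}

\title{A Short Proof that Network Maintenance\\ Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Each edge of a network has to be shut down for maintenance within a given time window, and two terminals should stay connected for as long as possible. Abed et al.\ proved that, without preemption, this problem has no $(c\sqrt[3]{|E|})$-approximation for some $c>0$, unless \PNP.

We give a simpler proof, which only places copies of one gadget in series. It uses nothing beyond the \NP-hardness of \SAT, and it improves the bound to $|E|^{1-\epsilon}$, where the exponent is best possible.

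We also give short proofs of the accompanying results on unit jobs, disjoint paths and preemptive jobs, and we answer a question of Abed et al.\ on series-parallel graphs.
\end{abstract}

\section{Introduction}

A railway line or a fiber link cannot be used while it is being repaired. An operator who has some freedom in timing the repairs will try to arrange them so that a route between important sites remains open.

Abed et al.~\cite{Abed} turned this task into a scheduling problem and found that its complexity hinges on preemption. An optimal schedule is easy to compute if repairs can be interrupted at will. If they cannot be interrupted, then even a rough approximation is \NP-hard to find. This paper gives a short explanation of that hardness.

\medskip
\noindent\textbf{Problem Definition.}
An instance is a simple undirected graph $G=(V,E)$ with terminals $s^+,s^-$ and one job for each edge $e$. The job has a time window $[r_e,d_e]$ and a processing time $p_e\le d_e-r_e$, all three numbers being non-negative integers. It is \emph{tight on $[r_e,d_e]$} if $p_e=d_e-r_e$. A \emph{non-preemptive schedule} runs each job during one closed subinterval of its window of length $p_e$. A \emph{preemptive schedule} may use finitely many disjoint subintervals of total length $p_e$. Start times need not be integral.

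An edge is \emph{available} whenever its job is not running. Let $T:=\max_e d_e$. A time $t\in[0,T]$ is \emph{connected} if the edges available at $t$ contain an $(s^+,s^-)$-path, and the \emph{value} of a schedule is the measure of the set of connected times. \MAXC asks to maximize the value, and \MINC asks to minimize $T$ minus the value. We call the latter \emph{inapproximable} if it is \NP-hard to decide whether its optimum is zero.\footnote{Without preemption, this question is also in \NP. After all start times are rounded down, the edges available in $(i-1,i)$ are those that were available just before the integer $i$. So integral start times serve as a certificate.}

\medskip
\noindent\textbf{Our Results.}
The main hardness theorem of Abed et al.\ states that, unless \PNP, non-preemptive \MAXC cannot be approximated within $c\sqrt[3]{|E|}$ for some $c>0$ \cite[Theorem~4]{Abed}. We prove it from scratch, with the larger factor $|E|^{1-\epsilon}$ (Theorem~\ref{thm:main}). The exponent is optimal, since an $(|E|+1)$-approximation exists \cite[Theorem~6]{Abed}.

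The idea is to make every job as long as the whole period in which connectivity is possible. If such a job runs at time $k$, then it covers all of the period before $k$ or all of the period after $k$. Thus a single gadget, built from an unsatisfiable formula, prevents connectivity from occurring on both sides of $k$. A chain with one gadget for each integer $k$ confines connectivity to one unit interval.

The remaining results are not needed for Theorem~\ref{thm:main}. The same ideas recover the other hardness theorems for non-preemptive jobs and for integral preemption \cite[Theorems~2, 3 and~5]{Abed} in a few lines each (Theorems~\ref{thm:unit} and~\ref{thm:paths}). For \emph{series-parallel} graphs, which were left open in~\cite{Abed}, we rule out the factor $|E|^{1/2-\epsilon}$ (Theorem~\ref{thm:sp}). This is our only result that depends on probabilistically checkable proofs. Finally, we shorten the proof that \emph{preemptive} instances are tractable \cite[Theorem~1]{Abed}, although here the method remains that of Abed et al.\ (Theorem~\ref{thm:pmtn}).

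\medskip
\noindent\textbf{Related Work.}
The proof in~\cite{Abed} is the only earlier proof of the hardness theorem that we know. It first constructs a gadget that, for an unsatisfiable formula, puts two prescribed unit time slots in conflict. To reach a gap of $N$, it takes $N^2-N$ copies, one for each ordered pair of slots, and wires them together by $N$ routes, each of which is open in a single slot. The analysis follows these routes through the array and excludes fractional start times by a theorem of Boland, Kalinowski and Kaur~\cite{BKK}. We keep the graph of their gadget, but change its jobs. Then $N-1$ copies in series suffice, and the array, the routes and the integrality theorem are no longer needed.

The gadget encodes a truth assignment as a path through a chain of cycles, an idea that goes back to Even, Itai and Shamir~\cite{EIS}. Guruswami et al.~\cite{GKRSY} obtained a polynomial gap for directed disjoint paths from a grid of copies of a hard two-path instance. Like them, we choose the gap to be a large power of the gadget size.

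Boland et al.~\cite{BKWZ} study maintenance scheduling in capacitated networks, where the objective is the total flow. The series-parallel network in their application prompted the question answered by Theorem~\ref{thm:sp}.

\section{Non-Preemptive Scheduling}

We begin with the main theorem. The case $\epsilon=2/3$ is the bound of~\cite{Abed} with $c=1$.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$. If non-preemptive \MAXC has an $|E|^{1-\epsilon}$-approximation algorithm, then \PNP. This remains true when all jobs have the same processing time.
\end{theorem}

\begin{proof}
Let $\varphi$ be a \SAT formula with clauses $C_1,\dots,C_m$, and let $x_1,\dots,x_n$ be the variables that occur in it.

\paragraph{The gadget.}
Take a matching with one edge for each occurrence of a literal in $\varphi$, and take further nodes $u^+,u^-,v_0,\dots,v_n,c_0,\dots,c_m$. By adding new edges, we extend the matching to an edge set $A$ and, separately, to an edge set $B$.
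\begin{itemize}
\item For each $i$ and each of the literals $x_i$ and $\neg x_i$, link all occurrences of that literal into one $(v_{i-1},v_i)$-path, which is a single edge if there are none. The set $A$ consists of these $2n$ paths and the edges $\{u^+,v_0\}$ and $\{v_n,u^-\}$.
\item For each $j$, extend every occurrence in $C_j$ to its own $(c_{j-1},c_j)$-path of three edges. The set $B$ consists of these paths and the edges $\{u^+,c_0\}$ and $\{c_m,u^-\}$.
\end{itemize}
Let $H$ be the graph with edge set $A\cup B$, and note that $A\cap B$ is the matching. Call a $(u^+,u^-)$-path in $H$ a \emph{crossing}. A crossing in $A$ selects one literal of each variable and passes through all its occurrences. We read it as the truth assignment that makes the selected literals false. A crossing in $B$ selects one occurrence in each clause. The two crossings are edge-disjoint precisely when the assignment makes all these occurrences true. Hence
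\begin{equation}\label{eq:gadget}
\varphi\text{ is satisfiable}\iff\text{there are edge-disjoint crossings }P\subseteq A,\ Q\subseteq B.
\end{equation}

\paragraph{The network.}
Let $N\ge2$ be an integer, and take a copy $H_k$ of $H$ for each integer $k$ with $N<k<2N$. The network $G$ joins $s^+$ to $s^-$ by these copies and two single edges, all in series (Figure~\ref{fig:chain}). The single edges have tight jobs on $[0,N]$ and $[2N,3N]$. Each edge of $H_k$ has processing time $N$, and its window is
\[
[k,k+N]\ \text{ in }A\setminus B,\qquad
[k-N,k]\ \text{ in }B\setminus A,\qquad
[k-N,k+N]\ \text{ in }A\cap B.
\]
Thus $T=3N$, and all connected times lie in $(N,2N)$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
 \draw (0,0) -- node[above] {$[0,N]$} (1.5,0);
 \draw (7.9,0) -- node[above] {$[2N,3N]$} (9.5,0);
 \draw (2.4,0) ellipse (0.9 and 0.35); \node at (2.4,0) {$H_{N+1}$};
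 \draw (4.2,0) ellipse (0.9 and 0.35); \node at (4.2,0) {$H_{N+2}$};
 \draw (7.0,0) ellipse (0.9 and 0.35); \node at (7.0,0) {$H_{2N-1}$};
 \node at (5.6,0) {$\cdots$};
 \foreach \x in {0,1.5,3.3,5.1,6.1,7.9,9.5} {\fill (\x,0) circle (1.5pt);}
 \node[left] at (0,0) {$s^+$}; \node[right] at (9.5,0) {$s^-$};
 \node[left] at (1.2,-1.0) {$A\setminus B$};
 \node[left] at (1.2,-1.5) {$B\setminus A$};
 \node[left] at (1.2,-2.0) {$A\cap B$};
 \draw[fill=red!30] (4.7,-0.85) rectangle (7.9,-1.15);
 \draw[fill=red!30] (1.5,-1.35) rectangle (4.7,-1.65);
 \draw[|-|] (1.5,-2.0) -- (7.9,-2.0);
 \draw[fill=green!30] (2.1,-1.85) rectangle (5.3,-2.15);
 \draw[->] (1.2,-2.5) -- (8.5,-2.5);
 \foreach \x/\lab in {1.5/{k-N},3.3/N,4.7/k,6.5/{2N},7.9/{k+N}}
   {\draw (\x,-2.42) -- (\x,-2.58) node[below] {$\lab$};}
 \draw[dashed] (3.9,-0.7) -- (3.9,-2.58) node[below] {$t$};
 \draw[dashed] (5.8,-0.7) -- (5.8,-2.58) node[below] {$t'$};
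\end{tikzpicture}
\caption{The network $G$ and the three kinds of jobs in $H_k$. No edge of $H_k$ is available at both $t$ and $t'$.}\label{fig:chain}
\end{figure}

\paragraph{If $\varphi$ is satisfiable, then some schedule has value $N$.}
Take $P$ and $Q$ as in~\eqref{eq:gadget}. In each $H_k$, run the jobs of $P$ during $[k,k+N]$, the jobs of $Q$ during $[k-N,k]$, and the other jobs anywhere in their windows. Then $H_k$ can be crossed along $P$ before time $k$ and along $Q$ after time $k$. So every non-integral time in $(N,2N)$ is connected.

\paragraph{If some schedule has value greater than $1$, then $\varphi$ is satisfiable.}
Such a schedule has two connected times $t,t'$ that are more than $1$ apart. Hence there is an integer $k$ with $N<t<k<t'<2N$. Let $P$ and $Q$ be crossings of $H_k$ that are available at $t$ and at $t'$, respectively. Since $t\in[k-N,k]$ and $t'\in[k,k+N]$, the tight jobs force $P\subseteq A$ and $Q\subseteq B$. Every job of $H_k$ runs at time $k$, wherever it is placed in its window. As its length is $N>t'-t$, it also runs at $t$ or at $t'$. So $P$ and $Q$ share no edge, and $\varphi$ is satisfiable by~\eqref{eq:gadget}.

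\paragraph{The choice of $N$.}
Let $h\ge2$ be the number of edges of $H$, and put $N:=h^q$ with $q:=\lceil1/\epsilon\rceil$. The instance has polynomial size, and $|E|=(N-1)h+2\le h^{q+1}$. Since $(q+1)\epsilon>1$, we get $|E|^{1-\epsilon}<N$. An $|E|^{1-\epsilon}$-approximation algorithm therefore returns a schedule of value greater than $1$ if and only if $\varphi$ is satisfiable. \qed
\end{proof}

The algorithm of \cite[Theorem~6]{Abed} has ratio $\ell+1$, where $\ell$ counts the distinct numbers $d_e-p_e$. Our construction nearly matches this finer bound as well. Give the edges of $B\setminus A$ in $H_k$ tight jobs on $[0,k]$. Nothing changes in $(N,2N)$, and the numbers $d_e-p_e$ are now $0,N+1,\dots,2N$, so $\ell=N+1$. Hence, for each fixed $\ell\ge3$, no ratio below $\ell-1$ is possible unless \PNP.

A single copy of the gadget handles unit jobs. It also handles \emph{integral preemption}, where a job may be interrupted and resumed only at integer times.

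\begin{theorem}\label{thm:unit}
Consider unit jobs with $T=2$, either without preemption or with integral preemption. Then \MINC is inapproximable, and a $(2-\epsilon)$-approximation for \MAXC with $\epsilon>0$ implies \PNP.
\end{theorem}

\begin{proof}
The two models coincide, because a job could only be interrupted at time $1$ and resumed at time $1$. Let $G:=H$, with terminals $u^+,u^-$ and with the jobs defined above for $k=N=1$. If $\varphi$ is satisfiable, then the schedule above has value $2=T$. Conversely, if a schedule has value greater than $1$, then $\theta$ and $1+\theta$ are both connected for some $\theta\in(0,1)$. Crossings available at these two times lie in $A$ and in $B$, respectively. They are edge-disjoint, since every closed unit interval in $[0,2]$ contains $\theta$ or $1+\theta$. By~\eqref{eq:gadget}, $\varphi$ is satisfiable. \qed
\end{proof}

\section{Scheduling in Series-Parallel Graphs}

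We first apply the long jobs of Theorem~\ref{thm:main} to parallel paths.

\begin{theorem}\label{thm:paths}
On unions of internally disjoint $(s^+,s^-)$-paths, and without preemption, \MINC is inapproximable and \MAXC is strongly \NP-hard.
\end{theorem}

\begin{proof}
Take a \SAT formula with at least two variables. For each variable $x$, replace $\neg x$ by a new variable $x'$ and then add the clause $\neg x\vee\neg x'$. This standard step preserves satisfiability. It leaves clauses $C_1,\dots,C_m$ with only positive literals and clauses $C_{m+1},\dots,C_N$ with only negative ones. Assign the slot $[N+j-1,N+j]$ to $C_j$, and let $k:=N+m$.

Each variable, old or new, gets its own $(s^+,s^-)$-path. The first edge of this path has window $[k-N,k+N]$ and processing time $N$. For each clause in which the variable does not occur, the path has one more edge, with a tight job on the slot of that clause. Finally, we add the edge $\{s^+,s^-\}$ with a tight job on $[N,2N]$, so that all times outside $[N,2N]$ are connected.

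Given a satisfying assignment, start the job of each first edge at $k$ if its variable is true and at $k-N$ otherwise. In the interior of each slot, the path of a variable that satisfies the clause is available. So the value is $T$.

Given a schedule of value $T$, set a variable to true if and only if its first edge is available at some time in $(N,k)$. In that case the edge is unavailable throughout $(k,2N)$. The interior of each slot contains a connected time, and a path available at that time belongs to a variable of the clause. This variable is true if the slot precedes $k$ and false if the slot follows $k$. Hence every clause is satisfied. All numbers in the reduction are polynomially bounded, so both claims follow. \qed
\end{proof}

Next, we show that a polynomial gap already occurs on a chain of triangles. We use Zuckerman's theorem~\cite{Zuckerman} that, for every $\delta>0$, it is \NP-hard to approximate a maximum clique, and hence a maximum independent set, in an $n$-vertex graph within $n^{1-\delta}$.

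\begin{theorem}\label{thm:sp}
Let $0<\epsilon<1/2$. If non-preemptive \MAXC has an $|E|^{1/2-\epsilon}$-approximation algorithm on series-parallel graphs, then \PNP.
\end{theorem}

\begin{proof}
Let $F$ be a graph on $\{1,\dots,n\}$. For each edge $\{i,j\}$ of $F$ with $i<j$, form a triangle by putting a \emph{direct edge} in parallel with a path of two edges. The direct edge has window $[i-1,j]$ and processing time $j-i$. The other two edges have tight jobs on $[i-1,i]$ and $[j-1,j]$. Put all triangles in series, together with one edge that has window $[0,n]$ and processing time $0$. Then $T=n$ and $|E|\le2n^2$.

Let $U$ be independent in $F$. Start the job of the direct edge for $\{i,j\}$ at $i$ if $i\in U$, and at $i-1$ otherwise. Then each triangle can be passed throughout $(u-1,u)$ for every $u\in U$, so the value is at least $|U|$.

Conversely, consider any schedule. For $\theta\in(0,1)$, let $U_\theta$ be the set of vertices $i$ such that $i-\theta$ is connected. A closed subinterval of $[i-1,j]$ of length $j-i$ contains $i-\theta$ or $j-\theta$. Hence the triangle for $\{i,j\}$ is blocked at one of these times, and $U_\theta$ is independent. The value of the schedule is $\int_0^1|U_\theta|\,\mathrm{d}\theta$, so it is at most the size of the largest $U_\theta$. This set can be found in polynomial time, because $U_\theta$ changes only $O(|E|)$ times. The assumed algorithm thus approximates independent sets within $(2n^2)^{1/2-\epsilon}$, which is at most $n^{1-\epsilon}$ for large $n$. \qed
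\end{proof}

\section{Preemptive Scheduling}

With arbitrary preemption, a job only limits the total time for which its edge can be used within the window. This lets us drop the availability variables from the linear program in~\cite{Abed}.

\begin{theorem}\label{thm:pmtn}
On every graph, a preemptive schedule that is optimal for both \MAXC and \MINC can be found in polynomial time.
\end{theorem}

\begin{proof}
The two objectives add up to $T$, so it suffices to maximize the value. The endpoints of the windows cut $[0,T]$ into at most $2|E|$ intervals $I_i$. Replace each edge by two opposite arcs. Our linear program chooses, for each $i$, a non-negative $(s^+,s^-)$-flow $x^i$ of value $f_i$ with $0\le f_i\le|I_i|$. It maximizes $\sum_i f_i$ subject to
\begin{equation}\label{eq:slack}
\sum_{i:\,I_i\subseteq[r_e,d_e]}x^i(e)\le d_e-r_e-p_e\qquad\text{for all }e\in E,
\end{equation}
where $x^i(e)$ is the total flow on the two arcs of $e$.

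Given a schedule, send flow at unit rate along one available path at every connected time, changing the path only when the set of available edges changes. Let $x^i$ be the flow sent during $I_i$. Each edge $e$ is available for $d_e-r_e-p_e$ time units of its window, so~\eqref{eq:slack} holds, and $\sum_i f_i$ is the value of the schedule.

Conversely, solve the linear program and decompose each $x^i$ into at most $2|E|$ paths and cycles. Reserve consecutive subintervals of $I_i$ for the paths, each as long as the flow on its path. They fit because $f_i\le|I_i|$. By~\eqref{eq:slack}, at least $p_e$ time units in the window of $e$ are not reserved for a path through $e$, and we run the job of $e$ in the first $p_e$ of them. Every path is then available in the interior of its subinterval, so the value is at least $\sum_i f_i$. \qed
\end{proof}

\section{Conclusion}

With long jobs, one gadget separates all earlier times from all later ones. This reduces the hardness proof for non-preemptive maintenance to a series composition, and it determines the approximability on general graphs up to a factor of $O(|E|^{\epsilon})$. On series-parallel graphs, the best achievable exponent lies between $1/2$ and $1$ unless \PNP, and its exact value remains open.

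\end{document}
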